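\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\Hb}{H_{b\A}}
\newcommand{\Mb}{M_{b\A}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\pt}{\widehat\otimes_\pi}

\begin{document}

\title[Algebras of entire functions on arbitrary Banach spaces]{Spectra and isomorphisms of algebras of entire functions on arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be any multiplicative sequence of polynomial ideals and $E$ any Banach space. We prove that the spectrum of $\Hb(E)$ is a Riemann domain over $E''$ whose components are copies of $E''$, and that Gelfand transforms are of bounded type on each component. In particular, $H_b(E)$ has this property without symmetric regularity. The transforms are $\A$-holomorphic when $\A$ is $AB$-closed and weakly differentiable, and neither condition can be omitted. We also answer the Banach-Stone question for $H_b$ in the negative: the Fr\'echet algebras $H_b(\ell_2)$, $H_b(\ell_2\times\ell_1)$ and $H_b(\ell_2\pt\ell_2)$ are isomorphic.
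\end{abstract}

\maketitle

\section*{Introduction}

A multiplicative sequence $\A=\{\A_k\}_k$ of polynomial ideals determines, on each complex Banach space $E$, an algebra $\Hb(E)$ of entire functions (definitions are given below). The sequence of all continuous polynomials gives the algebra $H_b(E)$ of entire functions of bounded type, whose spectrum $M_b(E)$ was studied by Aron, Cole and Gamelin \cite{ACG}. For symmetrically regular $E$, Aron, Galindo, Garc\'{\i}a and Maestre \cite{AGGM} made $M_b(E)$ into a Riemann domain over $E''$, and Dineen \cite[Section 6.3]{Din} showed that Gelfand transforms are of bounded type on its components.

Carando, Dimant and Muro \cite[Proposition 3.13 and Theorem 3.23]{CDM} extended these results to the spectrum $\Mb(E)$ of $\Hb(E)$. They obtain the Riemann domain when $\A$ is $AB$-closed and regular at $E$. If $\A$ is also weakly differentiable, they prove that Gelfand transforms are $\A$-holomorphic of bounded type on each component. Functions defined on Riemann domains are treated in \cite{DV} and, for general holomorphy types, in \cite{Muro}. All these constructions require translations by points of $E''$ to compose additively. For $H_b(E)$ this amounts to symmetric regularity, and it excludes spaces such as $\ell_1$ and $L_1$.

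We determine which of the three hypotheses are needed. Theorem~\ref{main} shows that none of them is needed for $\Mb(E)$ to be a Riemann domain, made of copies of $E''$ on which Gelfand transforms are of bounded type. It also shows that regularity is not needed for the transforms to be $\A$-holomorphic. The point is to convolve with evaluations on the side opposite to the usual one, and to start only from characters lying over the origin. On the other hand, $\A$-holomorphy may fail if either $AB$-closedness or weak differentiability is omitted, and in our examples it fails for every possible Riemann domain structure (Theorem~\ref{sharp}). As in \cite{CDM}, we deal with entire functions only. We do not know whether regularity can also be removed on arbitrary open subsets of $E$.

We then turn to the question, studied by Carando, Garc\'{\i}a and Maestre \cite{CGM}, of whether an isomorphism between the Fr\'echet algebras $H_b(E)$ and $H_b(F)$ forces $E'$ and $F'$ to be isomorphic. The positive answers in \cite{CGM} and in \cite[Theorem 4.2]{CDM} assume the density of finite type polynomials. We show that in general the answer is no, even for superreflexive spaces (Corollary~\ref{counter}). For instance, $H_b$ does not distinguish the Hilbert space from the trace class. The proof uses again the idea of factoring the spectrum as a base times a fiber, with a vector-valued polynomial in place of the projection onto $E''$.

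\medskip
Background on holomorphic functions and on the Aron-Berner extension can be found in \cite{Din}, and on tensor products and operator ideals in \cite{DF}. Results of \cite{CDM} are numbered as in its arXiv version.

\section{Preliminaries}

All Banach spaces are complex, finite products carry the maximum norm, and $\cU$ is a fixed free ultrafilter on $\mathbb N$. We write $\cP^k(E)$ for the continuous $k$-homogeneous polynomials on $E$, and $\cP=\{\cP^k\}_k$. If $\check P$ is the symmetric form of $P\in\cP^k(E)$, we put $P_{a^l}(x)=\check P(a^l,x^{k-l})$, where exponents indicate repeated arguments. The topology of $H_b(E)$ is given by the norms $\|f\|_R=\sup_{\|x\|\le R}|f(x)|$.

A \textbf{Banach ideal of $k$-homogeneous polynomials} $\A_k$ assigns to each $E$ a subspace $\A_k(E)\subset\cP^k(E)$ with a complete norm. One requires that it be stable under composition with operators, with $\|P\circ T\|_{\A_k}\le\|P\|_{\A_k}\|T\|^k$, and that $z\mapsto z^k$ have norm one in $\A_k(\mathbb C)$. Then $\|P\|\le\|P\|_{\A_k}$ and $\A_1(E)=E'$. We set $\A_0(E)=\mathbb C$.

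\begin{definition}[\cite{CDM}]
A sequence $\A=\{\A_k\}_k$ of such ideals is \textbf{multiplicative} if there are constants $C,M$ with the following property. For all $E$, $k,l\ge1$, $a\in E$, $P\in\A_k(E)$ and $Q\in\A_l(E)$, we have $P_a\in\A_{k-1}(E)$, $PQ\in\A_{k+l}(E)$ and
$$
\|P_a\|_{\A_{k-1}}\le C\|a\|\,\|P\|_{\A_k},\qquad \|PQ\|_{\A_{k+l}}\le M^{k+l}\|P\|_{\A_k}\|Q\|_{\A_l}.
$$
In this case $\Hb(E)$ consists of the entire functions $f=\sum_kP_k$ with $P_k\in\A_k(E)$ and
$$
p_R(f):=\sum_{k=0}^\infty R^k\|P_k\|_{\A_k}<\infty\quad\text{for all }R>0.
$$
\end{definition}

With these seminorms, $\Hb(E)$ is a Fr\'echet space and an algebra. It is continuously included in $H_b(E)=H_{b\cP}(E)$. By \cite[Lemma 3.7]{CDM} and its proof, the translations $\tau_xf=f(x+\cdot)$ act on it, with
\begin{equation}\label{transl}
p_r(\tau_xf)\le p_{r+C\|x\|}(f).
\end{equation}
The spectrum $\Mb(E)$ is the set of characters, that is, of nonzero continuous multiplicative linear functionals. The Gelfand transform of $f$ is $\tilde f(\varphi)=\varphi(f)$, and $\pi:\Mb(E)\to E''$ is given by $\pi(\varphi)=\varphi|_{E'}$. A topology makes $(\Mb(E),\pi)$ a Riemann domain if it is Hausdorff and $\pi$ is a local homeomorphism.

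For $P\in\cP^k(E)$, let $\overline P$ be the $k$-linear form on $E''$ defined by
$$
\overline P(z_1,\dots,z_k)=\lim_{x_1\to z_1}\cdots\lim_{x_k\to z_k}\check P(x_1,\dots,x_k),
$$
the limits being taken along bounded weak-star convergent nets in $E$. This form, and those obtained by reordering the limits, are the Arens extensions of $\check P$. They need not be symmetric. The Aron-Berner extension $AB(P)(z)=\overline P(z^k)$ induces a continuous homomorphism $AB:H_b(E)\to H_b(E'')$, which satisfies
\begin{equation}\label{ABtransl}
AB(\tau_xf)(z)=AB(f)(z+x)\qquad(x\in E,\ z\in E'');
\end{equation}
see \cite[Chapter 6]{Din}. Thus $\delta_z(f)=AB(f)(z)$ is a character, and $\pi(\delta_z)=z$.

These are the three hypotheses mentioned in the Introduction.

\begin{definition}[\cite{CDM}]
A multiplicative sequence $\A$ is
\begin{enumerate}
\item[(a)] \textbf{$AB$-closed} if, for some $\alpha>0$ and all $E$ and $k$, $AB$ maps $\A_k(E)$ into $\A_k(E'')$ with norm at most $\alpha^k$;
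\item[(b)] \textbf{regular at $E$} if the Arens extensions of $\check P$ are symmetric for all $k$ and $P\in\A_k(E)$, and \textbf{regular} if this holds for all $E$;
\item[(c)] \textbf{weakly differentiable} if there is $K\ge1$ such that, for all $E$, $l<k$, $P\in\A_k(E)$ and $\varphi\in\A_{k-l}(E)'$, the polynomial $x\mapsto\varphi(P_{x^l})$ lies in $\A_l(E)$ and has norm at most $K^k\|\varphi\|\,\|P\|_{\A_k}$ there.
\end{enumerate}
\end{definition}

If $\A$ is $AB$-closed, then $AB$ maps $\Hb(E)$ into $\Hb(E'')$ and $p_R(AB(f))\le p_{\alpha R}(f)$.

\section{Two multiplicative sequences}

We construct here the sequences that will show the limits of our main theorem. Given a multiplicative sequence $\mathfrak B$ and a closed operator ideal $\mathfrak C$, the ideal $\mathfrak B_k\circ\mathfrak C$ consists of the polynomials $Q\circ T$ with $Q\in\mathfrak B_k$ and $T\in\mathfrak C$, normed by $\inf\|Q\|_{\mathfrak B_k}\|T\|^k$. The resulting sequence $\mathfrak B\circ\mathfrak C$ is multiplicative \cite[Corollary 2.5]{CDM}. It is weakly differentiable whenever $\mathfrak B$ is, and in particular for $\mathfrak B=\cP$ \cite[Example 3.21 (a), (f)]{CDM}. We denote by $\cW$ and $\cV$ the closed ideals of weakly compact and of completely continuous operators.

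\begin{lemma}\label{wcompact}
If $\mathfrak C\subset\cW$, then $\mathfrak B\circ\mathfrak C$ is regular. Moreover, $\mathfrak B\circ\cW$ is $AB$-closed.
\end{lemma}

\begin{proof}
Let $P=Q\circ T$ with $T:E\to F$ weakly compact. Then $T''$ is a weakly compact operator from $E''$ into $F$, of norm $\|T\|$, and it is weak-star to weak continuous. As $\check Q$ is separately weakly continuous, each Arens extension of $\check P$ equals $\check Q(T''z_1,\dots,T''z_k)$. This form is symmetric, and $AB(P)=Q\circ T''$.
\end{proof}

\begin{example}\label{exV}
The sequence $\cP\circ(\cV\cap\cW)$ is multiplicative, regular and weakly differentiable.
\end{example}

\begin{example}\label{exK}
Let $\cK_k(E)$ be the space of those $P\in\cP^k(E)$ such that, for every $a\in E$, the $2$-homogeneous polynomial $d^2P(a)$ is weakly continuous on bounded sets. With the supremum norm, $\cK_k$ is a Banach ideal, since $d^2(P\circ T)(a)=d^2P(Ta)\circ T$ and the condition passes to uniform limits.

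For $k\ge2$, $d^2P(a)$ is a multiple of $P_{a^{k-2}}$. Hence polarization shows that $P_a\in\cK_{k-1}(E)$ when $P\in\cK_k(E)$, and the Cauchy inequalities give $\|P_a\|\le e\|a\|\,\|P\|$. Together with
$$
d^2(PQ)(a)=P(a)\,d^2Q(a)+2\,dP(a)\,dQ(a)+Q(a)\,d^2P(a),
$$
this shows that $\cK=\{\cK_k\}_k$ is multiplicative, with $M=1$. Therefore $\cK\circ\cW$ is multiplicative, regular and $AB$-closed. On reflexive spaces it coincides isometrically with $\cK$.
\end{example}

In both examples, the $2$-homogeneous polynomials of the ideal tend to zero along every weakly null sequence.

\section{The spectrum as a Riemann domain}

In this section $\A$ is a multiplicative sequence and $E$ is an arbitrary Banach space. For $\varphi\in\Mb(E)$ and $f\in\Hb(E)$ we put
$$
T_\varphi f(x)=\varphi(\tau_xf)\qquad(x\in E).
$$
These are the convolution operators of \cite{ACG} and \cite{CDM}. In general $T_\varphi f$ need not belong to $\Hb(E)$, but it will be enough to know that it belongs to $H_b(E)$. The last assertion of the next lemma is contained in \cite[Corollary 3.19]{CDM}.

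\begin{lemma}\label{conv}
For each $\varphi\in\Mb(E)$, the map $T_\varphi:\Hb(E)\to H_b(E)$ is a continuous unital homomorphism, and $T_\varphi\tau_x=\tau_xT_\varphi$ for $x\in E$. If $\A$ is weakly differentiable, then $T_\varphi$ takes values in $\Hb(E)$.
\end{lemma}

\begin{proof}
Choose $c,r>0$ with $|\varphi|\le c\,p_r$. By \eqref{transl}, $\|T_\varphi f\|_R\le c\,p_{r+CR}(f)$. For $P\in\A_k(E)$ we have
\begin{equation}\label{TP}
T_\varphi P(x)=\sum_{l=0}^k\binom kl\varphi(P_{x^l}),
\end{equation}
which is a continuous polynomial. So, if $f=\sum_kP_k$, then $T_\varphi f=\sum_kT_\varphi P_k$ uniformly on bounded sets, and $T_\varphi f\in H_b(E)$. The algebraic properties hold because $\varphi$ and $\tau_x$ are unital homomorphisms and $\tau_x\tau_y=\tau_{x+y}$.

If $\A$ is weakly differentiable, \eqref{TP} gives
$$
p_R(T_\varphi P)\le cK^k\sum_{l=0}^k\binom klR^lr^{k-l}\|P\|_{\A_k}.
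$$
Hence $p_R(T_\varphi f)\le c\,p_{K(R+r)}(f)$.
\end{proof}

The lemma lets $M_b(E)$ act on $\Mb(E)$. For $\theta\in M_b(E)$ and $\varphi\in\Mb(E)$ we define
$$
\theta*\varphi=\theta\circ T_\varphi\in\Mb(E).
$$
For $\A=\cP$ this is the convolution of Aron, Cole and Gamelin, and the computations in the next proof are of the kind made in \cite{ACG}. Representations of the characters of $H_b(E)$ as convolution products, one of whose factors is an evaluation, appear in the work of Zagorodnyuk \cite{Zag}.

\begin{lemma}\label{action}
For each $z\in E''$, the map $\varphi\mapsto\delta_z*\varphi$ is a bijection of $\Mb(E)$, with inverse $\varphi\mapsto\delta_{-z}*\varphi$. Moreover, $\pi(\delta_z*\varphi)=z+\pi(\varphi)$.
\end{lemma}

\begin{proof}
The last formula follows from $T_\varphi\gamma=\gamma+\varphi(\gamma)$ for $\gamma\in E'$. It is also clear that $\delta_0*\varphi=\varphi$. Since $T_\varphi$ commutes with translations,
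$$
T_{\theta*\varphi}f(x)=\theta(T_\varphi\tau_xf)=\theta(\tau_xT_\varphi f)=T_\theta T_\varphi f(x).
$$
Consequently $\eta*(\theta*\varphi)=(\eta*\theta)*\varphi$ for $\eta,\theta\in M_b(E)$. It remains to check that $\delta_z*\delta_{-z}=\delta_0$ in $M_b(E)$ for every $z\in E''$.

Let $P\in\cP^k(E)$, $k\ge1$. By \eqref{TP},
$$
T_{\delta_{-z}}P(x)=\sum_{l=0}^k\binom kl(-1)^{k-l}\,\overline P(x^l,z^{k-l}).
$$
The form $(x_1,\dots,x_l)\mapsto\overline P(x_1,\dots,x_l,z^{k-l})$ is symmetric on $E^l$. By the order of the limits that define $\overline P$, the Aron-Berner extension of $x\mapsto\overline P(x^l,z^{k-l})$ therefore takes the value $\overline P(z^k)$ at $z$. Thus
$$
(\delta_z*\delta_{-z})(P)=\overline P(z^k)\sum_{l=0}^k\binom kl(-1)^{k-l}=0,
$$
and we conclude by the density of the polynomials.
\end{proof}

Let $M_0=\pi^{-1}(0)\subset\Mb(E)$. By Lemma~\ref{action}, the map
\begin{equation}\label{product}
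E''\times M_0\longrightarrow\Mb(E),\qquad(z,\varphi)\longmapsto\delta_z*\varphi,
\end{equation}
is a bijection, whose inverse is $\psi\mapsto(\pi(\psi),\delta_{-\pi(\psi)}*\psi)$. We use it to transfer to $\Mb(E)$ the product of the norm topology of $E''$ and the discrete topology of $M_0$.

\begin{theorem}\label{main}
Let $\A$ be a multiplicative sequence and $E$ a Banach space. With the topology just defined:
\begin{enumerate}
\item[(a)] $(\Mb(E),\pi)$ is a Riemann domain over $E''$. Its connected components are the sets $\Sigma(\varphi)=\{\delta_z*\varphi:z\in E''\}$, $\varphi\in M_0$, and $\pi$ maps each of them homeomorphically onto $E''$.
\item[(b)] The evaluations $\delta_z$ form one component. Each component is invariant under translations: $(\delta_z*\varphi)\circ\tau_x=\delta_{z+x}*\varphi$ for $x\in E$.
\item[(c)] For all $f\in\Hb(E)$ and $\varphi\in M_0$,
$$
\tilde f\circ(\pi|_{\Sigma(\varphi)})^{-1}=AB(T_\varphi f)\in H_b(E'').
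$$
\item[(d)] If $\A$ is $AB$-closed and weakly differentiable, the functions in {\rm(c)} belong to $\Hb(E'')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the bijection \eqref{product}, $\pi$ becomes the projection onto the first factor. This gives (a). By definition, $\tilde f(\delta_z*\varphi)=AB(T_\varphi f)(z)$, so (c) and (d) follow from Lemma~\ref{conv}. For (b), note that $T_{\delta_0}f=f$ and that, by \eqref{ABtransl},
\[
AB(T_\varphi\tau_xf)(z)=AB(\tau_xT_\varphi f)(z)=AB(T_\varphi f)(z+x).\qedhere
\]
\end{proof}

\begin{example}
For every Banach space $E$, including $\ell_1$ and $L_1[0,1]$, the spectrum $M_b(E)$ is a Riemann domain over $E''$, and each $f\in H_b(E)$ extends to a function of bounded type on each component. Parts (a), (b) and (c) also apply, on every Banach space, to the sequences of Examples~\ref{exV} and~\ref{exK}.
\end{example}

Let us compare this structure with the one in \cite{CDM}. When $\A$ is $AB$-closed, the formula $\tilde\tau_zf=(\tau_zAB(f))|_E$ defines a continuous endomorphism of $\Hb(E)$ for each $z\in E''$. The topology of \cite{CDM} has the sets $\{\psi\circ\tilde\tau_w:\|w\|<\varepsilon\}$ as basic neighborhoods of $\psi$. It too has an extension to the non-regular case.

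\begin{proposition}\label{right}
Let $\A$ be multiplicative and $AB$-closed, and let $E$ be a Banach space. Then $(z,\varphi)\mapsto\varphi\circ\tilde\tau_z$ is a bijection from $E''\times M_0$ onto $\Mb(E)$, which again makes $(\Mb(E),\pi)$ a Riemann domain. On each component, Gelfand transforms belong to $H_b(E'')$, and to $\Hb(E'')$ if $\A$ is weakly differentiable. If $\A$ is regular at $E$, this is the Riemann domain of \cite[Proposition 3.13]{CDM}.
\end{proposition}

\begin{proof}
By \eqref{ABtransl}, $\tilde\tau_z$ is the restriction of $T_{\delta_z}$ to $\Hb(E)$. The proof of Lemma~\ref{action} then shows that $\tilde\tau_z\tilde\tau_{-z}$ is the identity. As $\pi(\varphi\circ\tilde\tau_z)=z+\pi(\varphi)$, the first assertion follows as before.

Given $\varphi\in M_0$, define $\psi\in\Mb(E'')$ by $\psi(g)=\varphi(g|_E)$. Then $\tilde f(\varphi\circ\tilde\tau_z)=T_\psi(AB(f))(z)$, and Lemma~\ref{conv}, applied to $E''$, gives the second assertion.

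Finally, if $\A$ is regular at $E$, then $\tilde\tau_z\tilde\tau_w=\tilde\tau_{z+w}$ \cite[Lemma 3.11]{CDM}. So the basic neighborhoods of $\varphi\circ\tilde\tau_z$ used in \cite{CDM} are the images of the sets $B(z,\varepsilon)\times\{\varphi\}$.
\end{proof}

\begin{remark}
The two structures agree when $E$ is reflexive, but they may differ even for $H_b(E)$ with $E$ symmetrically regular. On $E=\ell_2\times c_0$, take $P(x,y)=\sum_nx_n^2y_n$, $\varphi=\lim_{\cU}\delta_{(e_n,0)}$ and $z=(0,(1,1,\dots))$. Then $T_\varphi P=P$ and $\tilde\tau_zP=P+\sum_nx_n^2$. Hence $(\delta_z*\varphi)(P)=0$, while $\varphi(\tilde\tau_zP)=1$.
\end{remark}

Can the two hypotheses in Theorem~\ref{main} (d) be removed as well? Since the analytic structure is not unique, a negative answer should rule out every structure. For this we look at \textbf{holomorphic sections}. These are the maps $s:B\to\Mb(E)$, defined on an open ball $B\subset E''$, such that $\pi\circ s$ is the identity and $\tilde f\circ s$ is holomorphic for all $f\in\Hb(E)$.

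\begin{lemma}\label{phillips}
Let $s$ be a holomorphic section defined near $z_0$, and let $c\mapsto f_c$ be a continuous linear map from $\ell_\infty$ to $\Hb(E)$. Put $\Lambda_c=\frac12d^2(\tilde f_c\circ s)(z_0)$. If $(u_j)\subset E''$ satisfies $\Lambda_{e_i}(u_j)=\delta_{ij}$ for all $i,j$, then $\Lambda_c(u_j)\not\to0$ for some $c\in\ell_\infty$.
\end{lemma}

\begin{proof}
For each $j$,
$$
\Lambda_c(u_j)=\lim_{m\to\infty}\frac{m^2}2\big[s(z_0+u_j/m)+s(z_0-u_j/m)-2s(z_0)\big](f_c).
$$
By the Banach-Steinhaus theorem, $c\mapsto\Lambda_c(u_j)$ is a continuous linear functional. If the conclusion failed, uniform boundedness would make $c\mapsto(\Lambda_c(u_j))_j$ a bounded operator from $\ell_\infty$ to $c_0$ that fixes every $e_i$. This contradicts Phillips' theorem \cite{Phi} that $c_0$ is not complemented in $\ell_\infty$.
\end{proof}

\begin{theorem}\label{sharp}
Consider either of the following cases:
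\begin{enumerate}
\item[(a)] $\A=\cK\circ\cW$, which is regular and $AB$-closed, and $E=\ell_2\times\ell_3$;
\item[(b)] $\A=\cP\circ(\cV\cap\cW)$, which is regular and weakly differentiable, and $E=(\bigoplus_n\ell_2^n)_{\ell_1}$.
\end{enumerate}
Then no topology makes $(\Mb(E),\pi)$ a Riemann domain on which all Gelfand transforms are holomorphic with second differentials in $\A_2(E'')$.
\end{theorem}

\begin{proof}
Suppose there is such a topology. Then through each character passes a holomorphic section $s$ such that the second differentials of all the functions $\tilde f\circ s$ lie in $\A_2(E'')$. These differentials tend to zero along weakly null sequences. So it suffices to meet the hypotheses of Lemma~\ref{phillips} with $(u_j)$ weakly null.

(a) Here $E$ is reflexive and $\A_k(E)=\cK_k(E)$. For $c\in\ell_\infty$ let
$$
f_c(x,y)=\sum_{i\le n}c_ix_i^2y_n^3,\qquad g(x,y)=\sum_ny_n^3,
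$$
where the first sum runs over both indices. Then $\|f_c\|\le\|c\|_\infty$, and $\frac12d^2f_c(a,b)$ is the polynomial
$$
\sum_ic_i\Big(\sum_{n\ge i}b_n^3\Big)x_i^2+6\sum_n\Big(\sum_{i\le n}c_ia_ix_i\Big)b_n^2y_n+3\sum_n\Big(\sum_{i\le n}c_ia_i^2\Big)b_ny_n^2 .
$$
The terms of these three series are of finite type. The series converge uniformly on the unit ball: the first because its coefficients tend to zero, and the other two by H\"older's inequality, since $b\in\ell_3$. Hence $f_c\in\cK_5(E)$. In the same way $g\in\cK_3(E)$.

The character $\varphi=\lim_\cU\delta_{(0,e_n)}$ satisfies $\pi(\varphi)=0$ and $\varphi(g)=1$. Take $s$ with $s(0)=\varphi$. We have $f_{e_i}=x_i^2\,(g-\sum_{n<i}y_n^3)$, and $s(x,y)$ is a character that acts on $E'$ as evaluation at $(x,y)$. Therefore
$$
\tilde f_{e_i}(s(x,y))=x_i^2\Big(\tilde g(s(x,y))-\sum_{n<i}y_n^3\Big).
$$
The second factor equals $1$ at $z_0=0$, so $\Lambda_{e_i}(x,y)=x_i^2$. We take $u_j=(e_j,0)$.

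(b) Regard $\ell_2^n$ as a subspace of $\ell_2$, and let $T:E\to\ell_2$ be the operator that adds the components. It is weakly compact, and it is completely continuous because $E$ has the Schur property. Let $\gamma_i(x)$ be the $i$-th coordinate of $Tx$. Then $f_c=\sum_ic_i\gamma_i^2$ belongs to $\A_2(E)$, with norm at most $\|c\|_\infty$. For any section, $\tilde f_{e_i}(s(z))=z(\gamma_i)^2$, and so $\Lambda_{e_i}(z)=z(\gamma_i)^2$ at every $z_0$.

Let $\iota_n:\ell_2\to E$ place the first $n$ coordinates of a vector in the $n$-th summand. As in Stegall's example on the Dunford-Pettis property (see \cite{Die}), the formula $(Jw)(\gamma)=\lim_\cU\gamma(\iota_nw)$ defines a bounded operator $J:\ell_2\to E''$. The sequence $u_j=Je_j$ is weakly null, and $u_j(\gamma_i)=\delta_{ij}$.
\end{proof}

\section{The Banach-Stone question}

The bijection \eqref{product} splits the spectrum as the product of $E''$ and a fiber of $\pi$. We now obtain a similar splitting, at the level of algebras, for a polynomial $q$ with values in a Banach space $W$. Any space absorbed by $W$ will then be absorbed by the algebra.

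Fix $k\ge2$, Banach spaces $X_1,\dots,X_k$, and exponents $1<r_1,\dots,r_k<\infty$ with $\sum_i1/r_i=1$. Put
$$
G=\ell_{r_1}(X_1)\times\dots\times\ell_{r_k}(X_k),\qquad W=X_1\pt\cdots\pt X_k.
$$
For $x=(x^1,\dots,x^k)\in G$, with $x^i=(x^i_n)_n$, let
$$
q(x)=\sum_{n=1}^\infty x^1_n\otimes\dots\otimes x^k_n\in W.
$$
By H\"older's inequality, $q$ is a continuous $k$-homogeneous polynomial. So, for each Banach space $Z$, we have a continuous homomorphism
$$
C_q:H_b(G\times W\times Z)\to H_b(G\times Z),\qquad C_qF(x,z)=F(x,q(x),z).
$$

We need a well-known fact on diagonal tensors (see \cite{AF}). If $1<s_1,\dots,s_j<\infty$ and $1/s=\sum_i1/s_i\le1$, then
\begin{equation}\label{diag}
\Big\|\sum_nc_n\,e_n\otimes\dots\otimes e_n\Big\|_{\ell_{s_1}\pt\cdots\pt\ell_{s_j}}\le\|c\|_s .
\end{equation}
To see this for finitely supported $c$, write $c_n=c_n^1\cdots c_n^j$ with $|c_n^i|=|c_n|^{s/s_i}$. The tensor is then the average of $\bigotimes_i\big(\sum_n\epsilon^i_nc^i_ne_n\big)$ over all choices of signs with $\epsilon_n^1\cdots\epsilon_n^j=1$ for each $n$. Coordinatewise multiplication provides a left inverse of this map from $\ell_s$, so the tensor product contains a complemented copy of $\ell_s$.

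Next we define derivations that differentiate ``with respect to $q$''. They are ultrafilter versions, of order $k$, of the L\'evy Laplacian, which is known to satisfy the Leibniz rule (see \cite{Fel}). For $a=(a^1,\dots,a^k)\in X_1\times\dots\times X_k$ and $\lambda\in\mathbb C^k$, let $v_n(\lambda,a)\in G$ be the vector whose $i$-th component has $\lambda_ia^i$ in position $n$ and zeros elsewhere. For $f\in H_b(G\times Z)$ put
$$
D_{n,a}f(x,z)=\frac{\partial^k}{\partial\lambda_1\cdots\partial\lambda_k}f\big(x+v_n(\lambda,a),z\big)\Big|_{\lambda=0}.
$$
This is $k$-linear in $a$, and $\|D_{n,a}f\|_R\le\|a^1\|\cdots\|a^k\|\,\|f\|_{R+1}$ by the Cauchy inequalities. By Montel's theorem, the pointwise limit $\lim_{n,\cU}D_{n,a}f$ is locally uniform on finite dimensional subspaces. Hence it belongs to $H_b(G\times Z)$, and the limit commutes with directional derivatives. Linearizing in $a$, we obtain operators $D_t$ on $H_b(G\times Z)$, depending linearly on $t\in W$, such that
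$$
D_{a^1\otimes\dots\otimes a^k}f=\lim_{n,\cU}D_{n,a}f,\qquad\|D_tf\|_R\le\|t\|\,\|f\|_{R+1}.
$$
The variable $z$ is only a parameter, in the sense that $(D_tf)(\cdot,z)=D_t(f(\cdot,z))$. For this reason we use the same symbol for all spaces $Z$. We shall not assume that $D_t$ and $D_{t'}$ commute. On $H_b(G\times W\times Z)$ we also have the derivative $\partial_t$ in the direction $(0,t,0)$, which does commute with $D_t$.

\begin{lemma}\label{deriv}
Let $t\in W$.
\begin{enumerate}
\item[(a)] $D_t(fg)=f\,D_tg+g\,D_tf$ for $f,g\in H_b(G\times Z)$.
\item[(b)] $\|D_t^mf\|_R\le\big(m\|t\|/\rho^k\big)^m\|f\|_{R+\rho}$ for $m\ge1$ and $R,\rho>0$.
\item[(c)] $D_tC_q=C_q(D_t+\partial_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (c) we may assume, by linearity and continuity, that $t=a^1\otimes\dots\otimes a^k$.

(a) Fix $(x,z)$. For $J\subset\{1,\dots,k\}$, let $\partial_n^Jf$ be the mixed derivative at $0$ of $f(x+v_n(\lambda,a),z)$ in the variables $\lambda_i$, $i\in J$. By the Leibniz rule,
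$$
D_{n,a}(fg)(x,z)=\sum_J\partial_n^Jf\;\partial_n^{J^c}g .
$$
So it suffices to show that $\partial_n^Jf\to0$ when $J$ is a nonempty proper subset. The differential of order $|J|$ of $f$ at $(x,z)$ gives a bounded multilinear form $B$ on $\prod_{i\in J}\ell_{r_i}$ with $\partial_n^Jf=B(e_n,\dots,e_n)$. Apply \eqref{diag} with suitable unimodular coefficients on a finite set $I$. We get
$$
\sum_{n\in I}|\partial_n^Jf|\le\|B\|\,|I|^\theta,\qquad\theta=\sum_{i\in J}\frac1{r_i}<1.
$$
Thus, for each $\varepsilon>0$, only finitely many $n$ satisfy $|\partial_n^Jf|\ge\varepsilon$.

(b) We prove that $\|D_{t_1}\cdots D_{t_m}f\|_R\le(m/\rho^k)^m\|f\|_{R+\rho}$ for $t_1,\dots,t_m$ in the unit ball of $W$. This ball is the closed convex hull of the elementary tensors with factors of norm at most one. So we may assume that $t_l=a_l^1\otimes\dots\otimes a_l^k$ with $\|a^i_l\|\le1$. Since the limits commute with derivatives, we have pointwise
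$$
D_{t_1}\cdots D_{t_m}f=\lim_{n_1,\cU}\cdots\lim_{n_m,\cU}D_{n_1,a_1}\cdots D_{n_m,a_m}f .
$$
As $\cU$ is free, only pairwise distinct indices $n_1,\dots,n_m$ matter. For such indices,
$$
\Big\|\sum_{l=1}^mv_{n_l}(\lambda^l,a_l)\Big\|\le\rho\qquad\text{whenever }|\lambda^l_i|\le\rho\,m^{-1/r_i}\text{ for all }i,l.
$$
The Cauchy inequality on this polydisc of $\mathbb C^{km}$ gives
$$
\|D_{n_1,a_1}\cdots D_{n_m,a_m}f\|_R\le\prod_{i=1}^k\Big(\frac{m^{1/r_i}}\rho\Big)^m\|f\|_{R+\rho}=\Big(\frac m{\rho^k}\Big)^m\|f\|_{R+\rho}.
$$

(c) Fix $F\in H_b(G\times W\times Z)$ and $(x,z)$. The difference
$$
q(x+v_n(\lambda,a))-q(x)-\lambda_1\cdots\lambda_k\,t
$$
is a sum of $2^k-2$ elementary tensors, each having some $x_n^i$ as a factor. It therefore tends to zero as $n\to\infty$, uniformly for $\lambda$ in the unit polydisc. Now $F$ is uniformly continuous on bounded sets. So, by the Cauchy inequality, in computing $D_tC_qF(x,z)$ we may replace $C_qF(x+v_n(\lambda,a),z)$ by
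$$
F\big(x+v_n(\lambda,a),\ q(x)+\lambda_1\cdots\lambda_k\,t,\ z\big).
$$
The coefficient of $\lambda_1\cdots\lambda_k$ in the Taylor series of this function is $(D_{n,a}F+\partial_tF)(x,q(x),z)$. Taking the limit along $\cU$ proves (c).
\end{proof}

The growth in (b) is just slow enough to allow exponentiation. Let
$$
A_t=\sum_{m=0}^\infty\frac{D_t^m}{m!}.
$$

\begin{lemma}\label{expo}
\begin{enumerate}
\item[(a)] Each $A_t$ is an automorphism of $H_b(G\times Z)$, with inverse $A_{-t}$. The map that sends $f$ to the function $(x,t,z)\mapsto A_tf(x,z)$ is a continuous homomorphism from $H_b(G\times Z)$ to $H_b(G\times W\times Z)$.
\item[(b)] $A_t(C_qF)(x,z)=(A_tF)(x,q(x)+t,z)$ for $F\in H_b(G\times W\times Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $L>0$, take $\rho=(2eL)^{1/k}$. Since $m^m\le e^mm!$, Lemma~\ref{deriv} (b) yields
\begin{equation}\label{geom}
\sup_{\|t\|\le L}\frac{\|D_t^mf\|_R}{m!}\le2^{-m}\|f\|_{R+\rho}.
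\end{equation}
The map $t\mapsto D_t^mf$ is a continuous polynomial with values in $H_b(G\times Z)$, so $(x,t,z)\mapsto D_t^mf(x,z)$ belongs to $H_b(G\times W\times Z)$. By \eqref{geom}, the series converges absolutely in that space, and its sum depends continuously on $f$. Absolute convergence and Lemma~\ref{deriv} (a) give $A_t(fg)=A_tf\,A_tg$. Applying \eqref{geom} to $2t$, we see that $\sum_{j,l}(-1)^lD_t^{j+l}f/(j!\,l!)$ also converges absolutely. Regrouping its terms gives $A_tA_{-t}f=f$.

(b) By Lemma~\ref{deriv} (c), $D_t^mC_q=C_q(D_t+\partial_t)^m$. The Cauchy inequalities give $\sum_j\|\partial_t^jH\|_R/j!\le2\|H\|_{R+2\|t\|}$ for $H\in H_b(G\times W\times Z)$. Together with \eqref{geom}, this justifies the rearrangement
$$
A_tC_qF=C_q\sum_{j,l}\frac{\partial_t^jD_t^lF}{j!\,l!}=C_q\sum_j\frac{\partial_t^jA_tF}{j!}.
$$
Taylor's formula finishes the proof.
\end{proof}

Thus $A_t$ adds $t$ to the value of $q$. We use this to replace the value of $q$ by a prescribed $w\in W$. For $f\in H_b(G)$ we set
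$$
S_wf(x)=(A_{-u}A_wf)(x)\big|_{u=q(x)},
$$
where the operators are applied with $u$ fixed, and the substitution is made afterwards. For $f\in H_b(G\times Z)$ we put $Sf(x,w,z)=S_w(f(\cdot,z))(x)$. Two applications of Lemma~\ref{expo} (a), followed by the substitution, show that
$$
S:H_b(G\times Z)\to H_b(G\times W\times Z)
$$
is a continuous homomorphism. In particular, each $S_w$ is a continuous endomorphism of $H_b(G)$. Hence, for every Banach space $Y$,
$$
N(Y)=\{F\in H_b(G\times Y):S_w(F(\cdot,y))=F(\cdot,y)\text{ for all }w\in W,\ y\in Y\}
$$
is a closed subalgebra of $H_b(G\times Y)$.

The next result is modeled on the slice theorem of commutative algebra. That theorem says that a $\mathbb Q$-algebra with a locally nilpotent derivation $D$ and an element $q$ with $Dq=1$ is a polynomial ring in $q$ over $\ker D$ (see \cite[Chapter 1]{Fre}).

\begin{proposition}\label{slice}
For every Banach space $Z$, the map $S$ is an isomorphism of Fr\'echet algebras from $H_b(G\times Z)$ onto $N(W\times Z)$. Its inverse is the restriction of $C_q$.
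\end{proposition}

\begin{proof}
Let $F\in H_b(G\times W)$. Using Lemma~\ref{expo} (b) twice, we obtain
$$
(A_{-u}A_wC_qF)(x)=(A_{-u}A_wF)(x,q(x)-u+w).
$$
Setting $u=q(x)$ gives
\begin{equation}\label{reset}
S_w(C_qF)=S_w(F(\cdot,w)).
\end{equation}
Now let $f\in H_b(G)$ and $w,w'\in W$. We have $S_wf=C_qF$, where $F(\cdot,u)=A_{-u}A_wf$. By \eqref{reset},
$$
S_{w'}S_wf(x)=S_{w'}(A_{-w'}A_wf)(x)=(A_{-u}A_{w'}A_{-w'}A_wf)(x)\big|_{u=q(x)}=S_wf(x).
$$
Applied to the functions $f(\cdot,z)$, this shows that $S$ maps $H_b(G\times Z)$ into $N(W\times Z)$.

Since $A_{-u}A_u$ is the identity, $Sf(x,q(x),z)=f(x,z)$; that is, $C_qSf=f$. Conversely, if $F\in N(W\times Z)$, then \eqref{reset} gives
$$
(SC_qF)(\cdot,w,z)=S_w(F(\cdot,w,z))=F(\cdot,w,z).
$$
Both $S$ and $C_q$ are continuous homomorphisms, so the proof is complete.
\end{proof}

\begin{theorem}\label{absorb}
Let $G$ and $W$ be as above, and let $Z_1,Z_2$ be Banach spaces such that $W\times Z_1$ is isomorphic to $W\times Z_2$. Then $H_b(G\times Z_1)$ and $H_b(G\times Z_2)$ are isomorphic Fr\'echet algebras.
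\end{theorem}

\begin{proof}
A linear isomorphism $T:Y_1\to Y_2$ induces an isomorphism from $N(Y_2)$ onto $N(Y_1)$, which sends $F$ to $(x,y)\mapsto F(x,Ty)$. By Proposition~\ref{slice},
\[
H_b(G\times Z_1)\cong N(W\times Z_1)\cong N(W\times Z_2)\cong H_b(G\times Z_2).\qedhere
\]
\end{proof}

\begin{corollary}\label{counter}
In each of the following cases, $H_b(E)$ and $H_b(F)$ are isomorphic Fr\'echet algebras, although $E'$ and $F'$ are not isomorphic.
\begin{enumerate}
\item[(a)] $E$ is a reflexive space containing a complemented copy of $\ell_k$ for some integer $k\ge2$, and $F=E\times\ell_1$.
\item[(b)] $E=\ell_k$ and $F=\ell_k\pt\cdots\pt\ell_k$, with $k\ge2$ factors.
\item[(c)] $E=\ell_2(\ell_3)$ and $F=\ell_2(\ell_3)\times\ell_{3/2}$. Here both spaces are superreflexive.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a) and (b), take $r_i=k$ and $X_i=\ell_k$ for all $i$. Then $G\cong\ell_k$, and $W$ is the $k$-fold projective tensor power of $\ell_k$.

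By \eqref{diag}, $W$ contains a complemented copy of $\ell_1$. Since $\ell_1\cong\ell_1\times\ell_1$, we get $W\cong W\times\ell_1$. To obtain (a), write $E\cong G\times Z$ and apply Theorem~\ref{absorb} with $Z_1=Z$ and $Z_2=Z\times\ell_1$.

Using $\ell_k\cong\ell_k\times\ell_k$ in the first factor, we see that $W\cong W\times W$. Hence $H_b(G)\cong H_b(G\times W)$. Moreover $G\times W\cong W$, because $\ell_k$ is complemented in $W$ and isomorphic to its square. This gives (b). In both (a) and (b), $E'$ is reflexive and $F'$ is not.

For (c), take $k=2$, $r_1=r_2=2$ and $X_1=X_2=\ell_3$. Then $G\cong\ell_2(\ell_3)$, and $W=\ell_3\pt\ell_3$ contains a complemented copy of $\ell_{3/2}$ by \eqref{diag}. So $W\cong W\times\ell_{3/2}$ and Theorem~\ref{absorb} applies. The space $E$ has type $2$, while $\ell_{3/2}$ does not. Thus the reflexive spaces $E$ and $F$ are not isomorphic, and neither are their duals.
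\end{proof}

\begin{example}
For $1<p<\infty$, the space $L_p[0,1]$ contains a complemented copy of $\ell_2$, so $H_b(L_p)\cong H_b(L_p\times\ell_1)$. Also, since $\ell_2\pt\ell_2$ is the trace class $\mathcal S_1$,
$$
H_b(\ell_2)\cong H_b(\ell_2\times\ell_1)\cong H_b(\mathcal S_1).
$$
Therefore the Fr\'echet algebra $H_b(E)$ does not determine whether $E$ is reflexive, whether it is symmetrically regular, or whether $E'$ is separable. In particular, the density hypothesis in \cite[Theorem 4.2]{CDM} cannot be omitted, even for the sequence of all continuous polynomials.
\end{example}

\end{document}
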